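\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=(\roman*),itemsep=0.6ex}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Pone}{\mathbb P^1}

\begin{document}
\title{Deletion--contraction for $\psi$-classes via the collision divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang proved that integrals of $\psi$-classes on the graphically stable spaces $\Mbar_{g,G}$ satisfy deletion--contraction relations, by expanding each integral with a wall-crossing formula. We give a short direct proof, for all genera, graphs and exponents covered by that theorem. For an edge $e=ab$, the class $\psi_a$ on $\Mbar_{g,G}$ is pulled back from a class on $\Mbar_{g,G-e}$ that vanishes on the divisor where $p_a=p_b$. The projection formula then gives the main relation, already in the Chow ring.
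\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a graph on $n$ vertices. The graphically stable space
\[
\Mbar_{g,G}
\]
is a moduli space of nodal curves of genus $g$ with one marking for each vertex, in which two markings may meet unless they are joined by an edge \cite{Fry22,BB24}. The complete graph gives $\Mbar_{g,n}$. The main theorem of Yang \cite{Yan26} describes how the intersection numbers of $\psi$-classes change when an edge is removed. The purpose of this note is to give a simpler proof of it.

\subsection{Deletion--contraction for $\psi$-class integrals}
The graph operations and the notion of a $g$-stable graph are recalled in Section~\ref{sec:graphs}.

\begin{theoremA}[{\cite[Theorem A]{Yan26}}; Theorem~\ref{thm:main}]
Let $e=ab$ be an edge of $G$, with $G$, $G-e$ and $G/e$ all $g$-stable. Let $k_1,\dots,k_n\ge0$ have sum $3g-3+n$.
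\begin{enumerate}
\item If $k_a+k_b>0$, then
\[
\int_{\Mbar_{g,G}}\prod_i\psi_i^{k_i}
=\int_{\Mbar_{g,G-e}}\prod_i\psi_i^{k_i}
+\int_{\Mbar_{g,G/e}}\psi_{ab}^{k_a+k_b-1}\prod_{i\ne a,b}\psi_i^{k_i}.
\]
\item If $k_a=k_b=0$, and $G\odot e$ denotes $G/e$ with a new leaf joined to $ab$, then
\[
\int_{\Mbar_{g,G}}\prod_i\psi_i^{k_i}
=\int_{\Mbar_{g,G-e}}\prod_i\psi_i^{k_i}
+\int_{\Mbar_{g,G\odot e}}\prod_{i\ne a,b}\psi_i^{k_i}.
\]
\end{enumerate}
\end{theoremA}

The three spaces in (i) are related by a birational morphism and the inclusion of a divisor,
\[
\Mbar_{g,G}\xrightarrow{\ \rho\ }\Mbar_{g,G-e}\xleftarrow{\ \iota\ }\Mbar_{g,G/e}=D.
\]
Here $D$ is the \emph{collision divisor} $\{p_a=p_b\}$, and $\rho$ is an isomorphism over its complement. Our proof rests on two properties of the class $\theta=\psi_a+[D]$ on $\Mbar_{g,G-e}$:
\[
\iota^*\theta=0,\qquad \rho^*\theta=\psi_a .
\]
A monomial in the $\psi$-classes changes under $\rho_*$ by a class supported on $D$. This error can be complicated, but one factor of $\theta$ kills it, so it never has to be computed. We obtain the following refinement of (i), with no condition on the degree.

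\begin{theoremB}[Theorem~\ref{thm:cycle}]
If $k_a+k_b>0$, then in $A^*(\Mbar_{g,G-e})$ we have
\[
\rho_*\prod_i\psi_i^{k_i}=\prod_i\psi_i^{k_i}+\iota_*\Bigl(\psi_{ab}^{k_a+k_b-1}\prod_{i\ne a,b}\psi_i^{k_i}\Bigr).
\]
\end{theoremB}

Apart from basic facts about nodal curves and Chow groups, we use three published results: the existence of $\Mbar_{g,G}$, Knudsen's contraction of stable curves, and Grauert's theorem. No result of \cite{Yan26} and no form of the wall-crossing formula is assumed.

\subsection{Relation to existing results}

\subsubsection{The proof by wall-crossing}
Yang writes each integral in (i) as a signed sum of integrals over Deligne--Mumford spaces, indexed by the partitions of the graph into independent sets, and then matches the terms. That expansion carries most of the geometry. It was proved for Hassett spaces by Alexeev--Guy \cite[Theorem 7.9]{AG08}, lifted to cycles by Blankers--Cavalieri \cite{BC19}, and adapted to graphs in \cite{BGL25,Yan26}. Lemma~\ref{lem:theta} below replaces both the expansion and the matching. The deduction of (ii) from (i) by attaching a leaf is Yang's idea \cite[\S2.1.1]{Yan26}. We keep it, and prove the one vanishing statement that it needs.

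\subsubsection{Comparison of $\psi$-classes}
Reduction and forgetful morphisms go back to Hassett \cite[\S4.1]{Has03}; see \cite[Theorem 6.3]{BB24} and \cite[\S1.3]{Yan26} for versions that apply to graphs. On Hassett spaces, a $\psi$-class differs from its pullback under reduction by a sum of boundary divisors \cite[Lemma 5.3]{AG08}. The identity $\rho^*\theta=\psi_a$ is an analogue in which the whole sum is the pullback of $D$. The way we use it is modelled on the relation $\psi_i\cdot D_{i,n+1}=0$ from the classical proof of the string equation \cite{Wit91}.

\subsubsection{Other deletion--contraction relations}
Reinke--Silversmith \cite{RS24} prove a relation of the same shape as Theorem~B for a different family of classes, in the cohomology of $\Mbar_{g,n}$. Yang also proves a relation for Grothendieck classes \cite[Theorem D]{Yan26}, by identifying the smooth curves in $D$ with smooth $(G/e)$-stable curves. That proof takes only a few lines and we do not revisit it. Lemma~\ref{lem:D} extends the identification to nodal curves.

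\subsection{Conventions}
Graphs are finite and simple. We work over an algebraically closed field, and Chow groups have rational coefficients \cite{Vis89}. A section of a family of curves and its image are denoted by the same symbol.

\section{Background}

\subsection{Graph-theoretic background}\label{sec:graphs}
For an edge $e=ab$ of $G$, the graph $G-e$ is obtained by removing $e$. The graph $G/e$ is obtained from $G-e$ by merging $a$ and $b$ into one vertex $ab$ and discarding repeated edges. A set of vertices is \emph{independent} if it contains no edge.

A graph on $n$ vertices is \emph{$g$-stable} if $2g-2+n>0$ and, in case $g=0$, it contains an odd cycle. Adding vertices or edges preserves this property.

\subsection{Graphically stable spaces}
A component of geometric genus zero of a nodal curve is called an \emph{end} if it contains exactly one branch of a node, and a \emph{bridge} if it contains exactly two. A \emph{tail} is a connected subcurve of arithmetic genus zero that meets the rest of the curve in exactly one point.

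\begin{definition}
Let $G$ be $g$-stable. A connected projective nodal curve of genus $g$, with smooth points $p_i$ indexed by $V(G)$, is \emph{$G$-stable} if
\begin{enumerate}[label=(S\arabic*)]
\item $p_i\ne p_j$ for every edge $ij$;
\item every bridge carries a marking;
\item every end carries both $p_i$ and $p_j$ for some edge $ij$.
\end{enumerate}
\end{definition}

By \cite[Theorem 4.18]{BB24}, families of $G$-stable curves form a smooth proper Deligne--Mumford stack $\Mbar_{g,G}$. Nodes can be smoothed and markings moved apart, so $\mathcal M_{g,n}$ is dense in it and its dimension is $3g-3+n$. The universal curve has sections $s_i$ and relative dualizing sheaf $\omega$, and $\psi_i=c_1(s_i^*\omega)$.

We use the following standard facts about a family $\pi\colon\cC\to B$ of connected nodal curves of genus $g$.
\begin{itemize}
\item \emph{Adjunction.} If $s$ is a section in the smooth locus, then $s^*(\omega(s))\cong\cO_B$.
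\item \emph{Seesaw.} If $B$ is smooth and a line bundle $M$ is trivial on every geometric fibre, then $M$ is the pullback of a line bundle on $B$. Indeed, by Grauert's theorem \cite[III.12.9]{Har77}, $\pi_*M$ is invertible and $\pi^*\pi_*M\to M$ is an isomorphism on each fibre.
\item \emph{Knudsen's contraction} \cite[Proposition 2.1]{Knu83}, applied repeatedly. Suppose $\cC$ is Deligne--Mumford stable with respect to some sections. Forget all but $m$ of them, where $2g-2+m>0$. Then there is a $B$-morphism $c\colon\cC\to\cC'$ to a family of stable $m$-pointed curves that is the usual stabilization on every geometric fibre.
\end{itemize}

\subsection{Reduction and forgetful morphisms}
For completeness we construct the two morphisms that we need. Let $H$ be a $g$-stable graph obtained from $G$ in one of the following ways. In each case we define a subcurve $T$, possibly empty, of every $G$-stable curve $C$.
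\begin{enumerate}[label=(\alph*)]
\item $H=G-e$ for an edge $e=ab$. Call a tail \emph{light} if its markings are independent in $H$, and let $T$ be the union of the light tails.
\item $G=H\sqcup\{v\}$ for an isolated vertex $v$. Let $T$ be the bridge whose only marking is $p_v$, if there is one.
\end{enumerate}

\begin{lemma}\label{lem:T}
In case {\rm(a)}, $T$ is either empty or a light tail, which is then a chain of rational curves with $p_a$ and $p_b$ on its end. In both cases, contracting $T$ and keeping the markings of $H$ gives an $H$-stable curve.
\end{lemma}

\begin{proof}
(a) By (S3), every end in a light tail carries $p_a$ and $p_b$. So a light tail has just one end, and is a chain starting at the component through $p_a$. Such chains are nested, and $T$ is the longest light one.

After the contraction, (S1) holds because $T$ is light. The only component that changes is the one meeting $T$, say $W$, and it gains markings; this gives (S2). If $W$ becomes an end, then $W\cup T$ is a tail that is not light, so (S3) holds for $W$. Every other end is an end of $C$ outside $T$, and hence is not light.

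(b) Since $H$ is $g$-stable, $T\ne C$. The remaining components keep their numbers of branches. Each remaining bridge has a marking other than $p_v$, and $v$ lies on no edge, so (S1)--(S3) persist.
\end{proof}

\begin{proposition}\label{prop:rho}
There is a morphism $\rho\colon\Mbar_{g,G}\to\Mbar_{g,H}$ with the following property. Let $(\cC,s_i)$ be the universal curve over $\Mbar_{g,G}$, and let $(\cC',s_i')$ be the pullback of the universal curve over $\Mbar_{g,H}$. Then there is a morphism $c\colon\cC\to\cC'$ over $\Mbar_{g,G}$, with $c\circ s_i=s_i'$ for $i\in V(H)$, that contracts $T$ in each fibre and is an isomorphism elsewhere.
\end{proposition}

\begin{proof}
Work in an \'etale neighbourhood of a point $x$. Choose disjoint auxiliary sections in the smooth locus, three through each component of $C_x$. After shrinking, these make $\cC$ Deligne--Mumford stable, and the dual graph of each fibre $C_y$ is obtained from that of $C_x$ by contracting edges.

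A component of $C_y$ lies in $T_y$ if and only if the corresponding subcurve of $C_x$ lies in $T_x$. In case (a), this holds because a node of $C_y$ cuts off a light tail exactly when the corresponding node of $C_x$ does. In case (b), it holds because a tree of rational curves with two outer branches and no marking but $p_v$ is a single bridge, by (S2) and (S3).

Forget the auxiliary sections through $T_x$, and let $c\colon\cC\to\cC'$ be Knudsen's contraction. The components of $T_y$ lose all their auxiliary sections and the others keep at least three, so $c$ contracts exactly $T_y$. By Lemma~\ref{lem:T}, $(\cC',c\circ s_i)$ is a family of $H$-stable curves.

The base and the general fibre are smooth, so $\cC'$ is normal and $c$ is birational. Thus $c_*\cO_{\cC}=\cO_{\cC'}$ by Zariski's main theorem. It follows that $c$ is an isomorphism away from the contracted curves, and that $\cC'$ is determined up to unique isomorphism by the fibres of $c$. These do not depend on the auxiliary sections, so the local families glue and define $\rho$.
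\end{proof}

The next statement is the string equation for an isolated vertex; compare \cite[\S8]{AG08} and \cite[\S1.4]{Yan26}.

\begin{corollary}\label{cor:isolated}
If $H$ is $g$-stable, then $\int_{\Mbar_{g,H\sqcup\{v\}}}\prod_{i\in V(H)}\psi_i^{k_i}=0$ for all $k_i\geq0$.
\end{corollary}

\begin{proof}
In case (b) no marking of $H$ lies on $T$, so $c$ is an isomorphism near $s_i$ and $\psi_i=\rho^*\psi_i$ for $i\in V(H)$. The integrand is therefore pulled back from a stack of smaller dimension.
\end{proof}

\section{\texorpdfstring{$\psi$}{psi}-class integrals}

\subsection{Main result: deletion--contraction}
Fix an edge $e=ab$ of $G$ such that $G$, $G-e$ and $G/e$ are $g$-stable, and fix integers $k_1,\dots,k_n\ge0$. We write $\langle\alpha\rangle_H$ for $\int_{\Mbar_{g,H}}\alpha$, and put
\[
\mu=\prod_i\psi_i^{k_i},\qquad \nu=\prod_{i\ne a,b}\psi_i^{k_i}.
\]

\begin{theorem}[Theorem A]\label{thm:main}
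Suppose that $\sum k_i=3g-3+n$.
\begin{enumerate}
\item If $k_a+k_b>0$, then $\langle\mu\rangle_G=\langle\mu\rangle_{G-e}+\langle\psi_{ab}^{k_a+k_b-1}\nu\rangle_{G/e}$.
\item If $k_a=k_b=0$, then $\langle\mu\rangle_G=\langle\mu\rangle_{G-e}+\langle\nu\rangle_{G\odot e}$.
\end{enumerate}
\end{theorem}

\subsubsection{The collision divisor}
Set $X=\Mbar_{g,G}$ and $Y=\Mbar_{g,G-e}$, and let $\rho\colon X\to Y$ be the morphism of Proposition~\ref{prop:rho}. It is proper because $X$ and $Y$ are. Let $\iota\colon D\hookrightarrow Y$ be the closed substack where $s_a=s_b$. It is the pullback by $s_a$ of the Cartier divisor $s_b$, and it misses the dense open $\mathcal M_{g,n}$. So it is a Cartier divisor, with $\cO(D)=s_a^*\cO(s_b)$.

\begin{lemma}\label{lem:D}
We have $D\cong\Mbar_{g,G/e}$, with $\iota^*\psi_a=\iota^*\psi_b=\psi_{ab}$ and $\iota^*\psi_i=\psi_i$ for $i\neq a,b$. Over $Y\setminus D$, the morphism $\rho$ is an isomorphism that identifies the $\psi$-classes.
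\end{lemma}

\begin{proof}
A set of vertices containing both or neither of $a,b$ is independent in $G-e$ if and only if its image is independent in $G/e$. Hence a family with $s_a=s_b$ is $(G-e)$-stable exactly when it is $(G/e)$-stable with $s_{ab}=s_a$.

If $T\ne\varnothing$, its contraction brings $p_a$ and $p_b$ together. The $G$-stable curves with $T=\varnothing$ are exactly the $(G-e)$-stable curves with $p_a\ne p_b$, and $c$ is an isomorphism on these.
\end{proof}

\begin{lemma}\label{lem:theta}
The class $\theta=\psi_a+[D]=c_1\bigl(s_a^*(\omega(s_b))\bigr)$ on $Y$ satisfies $\iota^*\theta=0$ and $\rho^*\theta=\psi_a$.
\end{lemma}

\begin{proof}
Over $D$ we have $s_a=s_b$, so the first identity is adjunction. For the second, consider the line bundle
\[
M=\omega_{\cC/X}(s_b)\otimes c^*\bigl(\omega_{\cC'/X}(s_b')\bigr)^{-1}
\]
on the universal curve $\cC$ over $X$. We claim that it is trivial on each fibre $C$. This is clear if $T=\varnothing$. Otherwise write $C=R\cup T$, where $R$ meets $T$ in a single node $q$. The map $c$ identifies $R$ with the contracted curve and sends $q$ to its marking $p_b$. So $\omega_C(p_b)$ and the pullback of $\omega_{\cC'/X}(s_b')$ both restrict to $\omega_R(q)$, and $M|_R$ is trivial. By Lemma~\ref{lem:T}, each component of $T$ has either two nodes, or one node and the point $p_b$. So $M$ has degree zero on each of them, and is trivial on the chain $T$. Since $R\cap T$ is one point, the claim follows.

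By seesaw, $M$ is pulled back from $X$, so $s_a^*M\cong s_b^*M$. The latter is trivial, by adjunction on $\cC$ and on $\cC'$. Finally, $s_a$ and $s_b$ are disjoint in $\cC$, so
\[
0=c_1(s_a^*M)=\psi_a-\rho^*\theta.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}
We first prove the statement for cycles.

\begin{theorem}[Theorem B]\label{thm:cycle}
If $k_a+k_b>0$, then $\rho_*\mu=\mu+\iota_*(\psi_{ab}^{k_a+k_b-1}\nu)$ in $A^*(Y)$.
\end{theorem}

\begin{proof}
By symmetry we may assume $k_a\ge1$. Let $\eta_X$ and $\eta_Y$ denote the monomial $\psi_a^{k_a-1}\psi_b^{k_b}\nu$ on $X$ and on $Y$. By Lemma~\ref{lem:D}, the class $\rho_*\eta_X-\eta_Y$ vanishes on $Y\setminus D$. By excision it equals $\iota_*\gamma$ for some $\gamma\in A_*(D)$. Lemma~\ref{lem:theta} and the projection formula now give
\[
\rho_*(\psi_a\eta_X)=\theta\cdot\rho_*\eta_X=\theta\cdot\eta_Y+\iota_*(\iota^*\theta\cdot\gamma)=\theta\cdot\eta_Y=\psi_a\eta_Y+\iota_*\iota^*\eta_Y.
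\]
By Lemma~\ref{lem:D}, $\iota^*\eta_Y=\psi_{ab}^{k_a+k_b-1}\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking degrees in Theorem~\ref{thm:cycle} gives (i).

For (ii) we use Yang's leaf argument. For $H=G$ or $H=G-e$, let $H^+$ be $H$ with a new vertex $v$ joined only to $a$. Deleting the edge $av$ gives $H\sqcup\{v\}$, and contracting it gives $H$. Both are $g$-stable, so (i) and Corollary~\ref{cor:isolated} yield
\[
\langle\psi_a\mu\rangle_{H^+}=\langle\psi_a\mu\rangle_{H\sqcup\{v\}}+\langle\mu\rangle_H=\langle\mu\rangle_H.
\]
The graphs $G^+-e=(G-e)^+$ and $G^+/e=G\odot e$ are $g$-stable, as they contain $G-e$ and $G/e$. In $\psi_a\mu$ the exponents at $a$ and $b$ are $1$ and $0$. Applying (i) to the edge $e$ of $G^+$, we conclude that
\[
\langle\mu\rangle_G-\langle\mu\rangle_{G-e}
=\langle\psi_a\mu\rangle_{G^+}-\langle\psi_a\mu\rangle_{G^+-e}
=\langle\nu\rangle_{G\odot e}.\qedhere
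\]
\end{proof}

\begin{remark}
The proof also accounts for the two cases in the theorem. When $k_a=k_b=0$, there is no factor $\theta$ to kill the class supported on $D$. Attaching the leaf supplies such a factor without changing the integral.
\end{remark}

\begin{example}
Let $g=0$, and let $G$ be the disjoint union of a triangle and the edge $ab$. Placing the markings of the triangle at $0,1,\infty$ identifies $Y$ with $\Pone\times\Pone$ and $D$ with the diagonal. If $h_a,h_b$ are the pullbacks of the point class, then $\psi_a=-2h_a$ on $Y$ and $\theta=h_b-h_a$. Lemma~\ref{lem:theta}, applied to $a$ and to $b$, gives
\[
\langle\psi_a\psi_b\rangle_G=\int_Y(h_b-h_a)(h_a-h_b)=2.
\]
This agrees with $\langle\psi_a\psi_b\rangle_{G-e}+\langle\psi_{ab}\rangle_{G/e}=4-2$.
\end{example}

\end{document}
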